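\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\k}{\Bbbk}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Oq}{{\mathcal O}_q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\medskip}
\newcommand{\proof}{\noindent{\it Proof: }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subproposition}[subtheorem]{Proposition}
\newtheorem{subdefinition}[subtheorem]{Definition}
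\newtheorem{sublemma}[subtheorem]{Lemma}
\newtheorem{subexample}[subtheorem]{Example}
\newtheorem{subremark}[subtheorem]{Remark}

\begin{document}

\title{\bf Quantum analogues of projected Richardson varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quantised coordinate ring of a projected Richardson variety
is a noetherian domain, is a maximal order and is AS-Cohen-Macaulay. This holds
in every partial flag variety of symmetrisable Kac-Moody type, over every field
and for every nonzero $q$, roots of unity included. The AS-Gorenstein property
depends neither on the field nor on $q$, and in finite type we decide it by
linear conditions on a Bruhat interval. As an application, quantum positroid
ideals are completely prime and generated by quantum Pl\"ucker coordinates for
all $q$. When $q$ is not a root of unity, all torus-invariant prime factors of
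quantum grassmannians and of quantum matrices are AS-Cohen-Macaulay maximal
orders.
\end{abstract}

\section*{Introduction.}

A Richardson variety is the intersection of a Schubert variety with an opposite
Schubert variety in a flag variety $G/B$. Its image in a partial flag variety is
called a {\em projected Richardson variety}. These images include the Schubert
and Richardson varieties of the partial flag variety, and in the grassmannian
they are the positroid varieties. They are normal and Cohen-Macaulay
[KLS(1)]. They also form the natural class to quantise, since for generic $q$
they index the torus-invariant prime ideals of quantum partial flag varieties
[Y].

Lenagan and Rigal [LenRi(2)] proved, for any field and any $q$, that quantum
Schubert varieties in the grassmannian are domains, maximal orders and
AS-Cohen-Macaulay, and they found the AS-Gorenstein ones. They later obtained
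the maximal order property for generalised quantum determinantal rings
[LenRi(3)]. Rigal and Zadunaisky extended the theory in two directions by toric
degeneration: to Richardson varieties in the grassmannian [RZ(1), RZ(2)], and to
Schubert varieties of any finite type when $q$ is not a root of unity [RZ(3)].
For Richardson varieties in general, complete primality at generic $q$ comes
from the work of Joseph, Gorelik and Yakimov [J, G, Y]. For positroid varieties,
Launois, Lenagan and Nolan [LLN] proved that the defining quantum Pl\"ucker
coordinates generate a completely prime ideal when $q$ is transcendental.

Here we treat all projected Richardson varieties, with no restriction on the
symmetrisable Kac-Moody type, on the field or on $q$. We show that their
quantised homogeneous coordinate rings, and the rings of their principal affine
charts, are domains and maximal orders (Theorem \ref{normal}) and are
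AS-Cohen-Macaulay (Theorem \ref{CM}). Whether they are AS-Gorenstein is
independent of the field and of $q$, and Theorem \ref{Gor} gives an explicit
criterion in finite type. In the grassmannian, we also remove the transcendence
hypothesis from the generation theorem of [LLN] (Theorem \ref{positroid}).

We use the dual canonical basis in place of standard monomials. The
degeneration that it provides is Caldero's [Cal], and rests on Littelmann's
string cones [Li]. In the commutative case of finite type, Morier-Genoud [MG]
showed that a Richardson variety degenerates to a union of faces, and Fujita [F]
described the faces by reduced subwords; see also Knutson [Kn]. The limit is
usually reducible, so it yields the Cohen-Macaulay property but not integrality
or normality. For these we prove a quantum form of Deodhar's recursion [D] that
survives at roots of unity, together with a criterion for passing normality
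from a localisation back to the ring. Once the Gorenstein question has been
reduced to $q=1$ it belongs to commutative geometry. That part of our argument
may overlap with the study of Picard groups in [AP] and with work on Gorenstein
positroid varieties announced in [Bu].

Section \ref{basic} contains the definitions and the facts on crystals that we
quote. Section \ref{general} gives general criteria for the Cohen-Macaulay and
maximal order properties. These are applied to projected Richardson varieties in
Section \ref{main}, and Section \ref{appl} deals with quantum grassmannians and
quantum matrices.

We fix a field $\k$ and $q\in\k^\ast$, and write $q^\bullet$ for an integer
power of $q$. As in [LenRi(2)], a noetherian domain is called {\em normal} if it
is a maximal order in its division ring of fractions. This means that, for each
nonzero ideal $I$, any fraction $x$ with $xI\subseteq I$ or $Ix\subseteq I$ lies
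in the ring.

\section{Basic definitions.}\label{basic}

Let $\mathfrak g$ be a symmetrisable Kac-Moody algebra, with weight lattice $P$,
dominant weights $P^+$, simple roots $\alpha_i$, simple coroots $h_i$,
symmetrising integers $d_i$ and Weyl group $W$. The Bruhat order is written
$\le$. Fix $\rho\in P$ with $\langle h_i,\rho\rangle=1$ for all $i$. Let $U$ be
the quantised enveloping algebra over $\Q(v)$. Its generators $E_i$ and $F_i$
act on tensor products by
\[
E_i\otimes K_i^{-1}+1\otimes E_i\qquad\mbox{and}\qquad
F_i\otimes 1+K_i\otimes F_i .
\]
For $\la\in P^+$, let $V(\la)$ be the simple module of highest weight $\la$,
with crystal $B(\la)$ and lower global basis $\{G(b)\}$. The
$\Z[v^{\pm1}]$-span of this basis is the integral form of $V(\la)$. For
$x\in W$, the element of $B(\la)$ of weight $x\la$ is written $b_{x\la}$, and
$\eta_{x\la}=G(b_{x\la})$. The embedding
$\iota:V(\la+\mu)\to V(\la)\otimes V(\mu)$ preserves integral forms and crystal
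lattices, and sends $\eta_{x(\la+\mu)}$ to $\eta_{x\la}\otimes\eta_{x\mu}$. We
use it to regard $B(\la+\mu)$ as a subset of $B(\la)\otimes B(\mu)$.

Specialise the integral form by $v\mapsto q$, and let $R(\la)$ be the graded
dual of the resulting $\k$-space. It has the dual basis $\{p_b\}$. We put
$\wt p_b=\wt b$ and $p_{x\la}=p_{b_{x\la}}$. The {\em quantum flag algebra} is
\[
R=\bigoplus_{\la\in P^+}R(\la),\qquad fg=(f\otimes g)\circ\iota .
\]

We need four results of Kashiwara. They are found in [Ka(1); \S5] for (K1), in
[Ka(2); \S\S3--4] and [Ka(5); \S2] for (K2), and in [Ka(3), Ka(4)] for (K3) and
(K4).

\medskip\noindent
(K1) The form $p_b\circ F_i^{(n)}$ equals $p_{\te_i^nb}$ if $n=\eps_i(b)$, and
is zero if $n>\eps_i(b)$. The same holds with $E_i,\tf_i,\varphi_i$ in place of
$F_i,\te_i,\eps_i$.

\medskip\noindent
(K2) The spaces $V_x(\la)=U^+\eta_{x\la}$ and $V^x(\la)=U^-\eta_{x\la}$ are
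spanned by the $G(b)$ for $b$ in subsets $B_x(\la)$ and $B^x(\la)$. The first
set is finite, increases with $x$ and is stable under the $\te_i$. The second
decreases with $x$ and is stable under the $\tf_i$. An $i$-string which meets
$B^x$ is contained in it, or meets it in its lowest element only. If $s_ix<x$,
then $V_x$ and $V^{s_ix}$ are stable under $E_i$ and $F_i$, the set $B_x$ is the
union of the $i$-strings meeting $B_{s_ix}$, and $B^{s_ix}$ is the union of
those meeting $B^x$.

\medskip\noindent
(K3) The crystal operators act on tensor products by the signature rule. In
particular,
\begin{align*}
\eps_i(b\otimes b')&=\max(\eps_i(b),\,\eps_i(b')-\langle h_i,\wt b\rangle),\\
\varphi_i(b\otimes b')&=\max(\varphi_i(b'),\,\varphi_i(b)+\langle h_i,\wt b'\rangle),
\end{align*}
and $\te_i^{\max}(b\otimes b')=\te_i^{\max}b\otimes\te_i^kb'$ with
$k=\max(0,\eps_i(b')-\varphi_i(b))$.

\medskip\noindent
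(K4) For $n\ge1$ there is an injection $S_n:B(\la)\to B(n\la)$ which multiplies
$\wt$, $\eps_i$ and $\varphi_i$ by $n$, satisfies $S_n\tf_i=\tf_i^nS_n$ and is
compatible with tensor products. If $n$ is sufficiently divisible, then
$S_n(b)=b_{x_1\la}\otimes\dots\otimes b_{x_n\la}$ with $x_1\ge\dots\ge x_n$.

\medskip
By (K2) and the tensor product rule, $B_w(\la+\mu)\subseteq B_w(\la)\otimes
B_w(\mu)$. Let $I_w$ and $I^u$ be the subspaces of $R$ spanned by the $p_b$ with
$b\notin B_w$ and $b\notin B^u$, respectively. They are ideals, because $\iota$
maps $V_w$ into $V_w\otimes V_w$ and $V^u$ into $V^u\otimes V^u$. Their sum has
to be saturated, even when $q=1$. So, for $u\le w$, we put
\[
I_{u,w}=\{f\in R\mid p_{w\rho}f\in I_w+I^u\},\qquad R_{u,w}=R/I_{u,w}.
\]
Proposition \ref{basis} will show that $I_{u,w}$ is an ideal and that the
$p_{w\mu}$ are regular normal elements of $R_{u,w}$.

Let $\Gamma\subseteq P^+$ be a nonzero normal affine monoid with no nonzero
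invertible element. Choose an additive map $\deg:\Gamma\to\N$ that vanishes only
at $0$. Let $J$ be the set of $i$ such that $h_i$ vanishes on $\Gamma$, and let
$W^J$ be the set of minimal representatives of $W/W_J$.

\begin{definition} --
Let $u\le w$ with $w\in W^J$. The associated quantum projected Richardson
variety is
\[
R^\Gamma_{u,w}=\bigoplus_{\la\in\Gamma}R_{u,w}(\la).
\]
For any $u\le w$, the affine chart $C_{u,w}$ is the component of degree zero of
$R^{\N\rho}_{u,w}[p_{w\rho}^{-1}]$.
\end{definition}

The choice $\Gamma=\N\la$ corresponds to the projective embedding given by
$\la$. The monoid generated by the fundamental weights outside $J$ gives the
multihomogeneous coordinate ring. The condition $w\in W^J$ loses nothing, as
each projected Richardson variety comes from exactly one such pair
[KLS(1); \S\S2--3].

\section{Algebras degenerating to a union of faces.}\label{general}

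In this section we isolate the ring theory that we need.

\subsection{The Cohen-Macaulay property.}

Let $\Sigma$ be a normal affine monoid in a lattice $\Lambda$, and let $\deg$ be
an integral linear form which is positive on $\Sigma\setminus\{0\}$. Give
$\Lambda$ a total order, compatible with addition, which compares degrees first.
Let $a_1,\dots,a_\ell$ be linear forms that are nonnegative on $\Sigma$, and put
$\supp s=\{k\mid a_k(s)\ne0\}$. For a simplicial complex $\Delta$ on
$\{1,\dots,\ell\}$, put $\Sigma_\Delta=\{s\in\Sigma\mid\supp s\in\Delta\}$.

\begin{subdefinition} --
A graded algebra $A$ is of type $(\Sigma,\Delta)$ if it has a basis
$\{p_s\mid s\in\Sigma_\Delta\}$, with $p_0=1$ and $p_s$ homogeneous of degree
$\deg s$, such that
\begin{equation}\label{lead}
p_sp_{s'}\in q^{\omega(s,s')}p_{s+s'}+\sum_{r<s+s'}\k p_r
\end{equation}
for some bilinear form $\omega:\Lambda\times\Lambda\to\Z$. Here $p_r=0$ for
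$r\notin\Sigma_\Delta$.
\end{subdefinition}

A noetherian connected graded algebra is {\em AS-Cohen-Macaulay} of dimension
$d$ if its local cohomology at the augmentation ideal is concentrated in degree
$d$, on both sides. The transfer step in the next proof follows [RZ(3)].

\begin{subproposition} -- \label{genCM}
An algebra $A$ of type $(\Sigma,\Delta)$ is noetherian. Suppose that
$\{s\in\Sigma\mid\supp s\subseteq F\}$ has rank $r+|F|$ for each
$F\subseteq\{1,\dots,\ell\}$, and that $\Delta$ is shellable with all facets of
cardinality $d$. Then $A$ is AS-Cohen-Macaulay of dimension $r+d$.
\end{subproposition}

\proof Filter $A$ by the well-ordered monoid $\Sigma$. Then $\gr A$ is the twist
by $q^\omega$ of the commutative ring $\k[\Sigma_\Delta]$, the quotient of
$\k[\Sigma]$ by the monomials outside $\Sigma_\Delta$. It is generated by
finitely many elements that commute up to scalars. Hence $\gr A$ is noetherian,
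and so is $A$.

We claim that $\k[\Sigma_\Delta]$ is Cohen-Macaulay of dimension $r+d$. If
$\Delta$ is a simplex, this is Hochster's theorem [BH; 6.3.5]. Otherwise write
$\Delta=\Delta'\cup\Delta''$, where $\Delta''$ is the last simplex of a
shelling and $\Delta'$ is the union of the others. The complex
$\Delta'\cap\Delta''$ is shellable, with facets of cardinality $d-1$. The claim
follows by induction from the exact sequence
\[
0\to\k[\Sigma_\Delta]\to\k[\Sigma_{\Delta'}]\oplus\k[\Sigma_{\Delta''}]
\to\k[\Sigma_{\Delta'\cap\Delta''}]\to0 .
\]

For a graded algebra $T$, put $e^i_{j,n}(T)=\dim\Ext^i_T(T/T_{\ge n},T)_j$. Fix
$i\ne r+d$ and $j$. For $T=\k[\Sigma_\Delta]$, these Ext groups stabilise to
$H^i_{\mathfrak m}(T)_j=0$ as $n$ grows, because each $\Ext^k_T(\k,T)$ is finite
dimensional. Twisting a $\Lambda$-graded free resolution shows that $\gr A$ has
the same numbers $e^i_{j,n}$. Now lift such a resolution over $\gr A$ to a
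filtered free resolution of $A/A_{\ge n}$, and apply ${\rm Hom}_A(-,A)$. In
degree $j$ we obtain a complex of finite dimensional filtered spaces, whose
associated graded complex computes Ext over $\gr A$. Hence
$e^i_{j,n}(A)\le e^i_{j,n}(\gr A)=0$ for large $n$, and
$H^i_{\mathfrak m}(A)_j=0$. The argument applies on either side.\qed

\subsection{The maximal order property.}

Normality passes to Ore extensions $A[x;\sigma,\delta]$, with $\sigma$ an
automorphism, and to the Ore localisations considered below
[MR; V.2.5, IV.2.1]. We need two results in the opposite direction.

\begin{subproposition} -- \label{descent}
Let $A$ be a domain of type $(\Sigma,\Delta)$. Let $c\ne0$ commute up to a
nonzero scalar with each $p_s$, and suppose that each ideal $Ac^N$ is spanned by
basis elements. Assume that, for $s\in\Sigma_\Delta$ and $N\ge1$,
\begin{equation}\label{star}
p_{ns}\in Ac^{N(n-1)}\mbox{ for all }n\ge1\quad\Longrightarrow\quad p_s\in Ac^N .
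\end{equation}
If $A[c^{-1}]$ is normal, then $A$ is normal.
\end{subproposition}

\proof Let $I$ be a nonzero ideal and let $T$ be the ring of fractions $x$ with
$xI\subseteq I$. Since $IA[c^{-1}]$ is an ideal of $A[c^{-1}]$, we have
$T\subseteq A[c^{-1}]$. If $0\ne a\in I$, then $Ta\subseteq A$, so that $T$ is a
finitely generated left $A$-module. Thus $T\subseteq Ac^{-N}$ for some $N\ge1$.

Suppose that $x=yc^{-N}\in T\setminus A$. After subtracting an element of $A$,
we may assume that no basis element occurring in $y$ lies in $Ac^N$. Let $p_s$
be the largest one that occurs. The element $x^nc^{Nn}$ is a product of $n$
conjugates of $y$ by powers of $c$, and each has leading term a multiple of
$p_s$. As $ns\in\Sigma_\Delta$, formula (\ref{lead}) shows that $p_{ns}$ occurs
in $x^nc^{Nn}$. But $x^n\in T$, so $x^nc^{Nn}\in Ac^{N(n-1)}$. Hence
$p_{ns}\in Ac^{N(n-1)}$ for all $n$, which contradicts (\ref{star}). So $T=A$.
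Since $c^{-N}A=Ac^{-N}$, the same proof works on the other side.\qed

\begin{sublemma} -- \label{laurent}
Let $C$ be a noetherian domain graded by $\Z^r$, and let $\sigma$ be an
automorphism which acts by a scalar on each homogeneous component. If
$C[y^{\pm1};\sigma]$ is normal, then so is $C$.
\end{sublemma}

\proof Let $Q$ be the localisation of $C$ at its nonzero homogeneous elements.
It is an iterated skew Laurent extension of a division ring, and so is normal.
Let $I$ be a nonzero ideal of $C$, and let $x\ne0$ be a fraction with
$xI\subseteq I$. Then $x$ stabilises the ideal $IQ$, so $x\in Q$.

Order $\Z^r$ lexicographically. The top components of the elements of $I$ span a
nonzero graded ideal $I'$, and the top component $x'$ of $x$ satisfies
$x'I'\subseteq I'$. Being graded, $I'$ is stable under $\sigma$. Hence $x'$
stabilises the ideal $I'[y^{\pm1};\sigma]$, and so $x'\in C$. Replacing $x$ by
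$x-x'$ and repeating, we find that $x\in C$. The other side is similar.\qed

\section{Quantum projected Richardson varieties.}\label{main}

We first show that our rings fit the framework of Section \ref{general}. We then
prove that they are normal domains, and finally study their homological
properties.

\subsection{Bases and leading terms.}

We begin with multiplication by extremal elements. Statements of this kind are
known for dual canonical bases, see [Ki], and we include the short proof.

\begin{sublemma} -- \label{extremal}
Let $\la,\mu\in P^+$ and $b\in B(\la)$.\\
(i) We have $b\in B_w(\la)$ if and only if $b_{w\mu}\otimes b\in B_w(\mu+\la)$.
In this case, $p_{w\mu}p_b\equiv p_{b_{w\mu}\otimes b}\equiv q^\bullet
p_bp_{w\mu}$ modulo $I_w$.\\
(ii) We have $b\in B^u(\la)$ if and only if $b\otimes b_{u\mu}\in B^u(\la+\mu)$.
In this case, $p_bp_{u\mu}\equiv p_{b\otimes b_{u\mu}}\equiv q^\bullet
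p_{u\mu}p_b$ modulo $I^u$.\\
The exponent in (i) depends only on $\mu$ and $\wt b-w\la$.
\end{sublemma}

\proof It is enough to work over $\Q(v)$. Let $\pi$ be the restriction of
$(p_{w\mu}\otimes1)\circ\iota$ to $V_w(\mu+\la)$. The formula for the action of
the $E_i$ gives $\pi(X\eta_{w(\mu+\la)})=X\eta_{w\la}$ for $X\in U^+$. Hence
$\pi$ has image $V_w(\la)$ and commutes with the bar involutions. It also
preserves integral forms and crystal lattices. A bar-invariant integral element
of the crystal lattice is determined by its class at $v=0$. So, for
$b'\in B_w(\mu+\la)$, the vector $\pi(G(b'))$ is $G(b)$ if
$b'=b_{w\mu}\otimes b$, and is zero if $b'$ is not of this form. This gives the
equivalence and the first congruence.

Contracting with $p_{w\mu}$ in the second factor instead sends
$X\eta_{w(\mu+\la)}$ to $v^{-(\nu,w\mu)}X\eta_{w\la}$ when $X$ has weight $\nu$.
This gives the second congruence. For (ii), use $U^-$ and exchange the two
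factors.\qed

Fix a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$. For $b\in B(\la)$, put
\[
b^{(1)}=b,\quad b^{(k+1)}=\te_{i_k}^{\max}b^{(k)},\quad
t_k=\eps_{i_k}(b^{(k)}),\quad a_k=\varphi_{i_k}(b^{(k)}).
\]
By (K2), $b\in B_w(\la)$ if and only if $b^{(\ell+1)}=b_\la$. Such a $b$ is
determined by the point $s(b)=(\la,t)$ of $\Lambda=P\times\Z^\ell$, and
\[
a_k=\Big\langle h_{i_k},\la-\sum_{j>k}t_j\alpha_{i_j}\Big\rangle-t_k .
\]
We regard the $a_k$ as linear forms on $\Lambda$, so that $(\la,a)$ is a second
system of coordinates. We have $\wt b=w\la+\sum a_k\beta_k$, where
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The elements $b_{w\la}$ have
$a=0$, and $s(S_nb)=ns(b)$. We write $p_{s(b)}$ for $p_b$, and we order points
with the same $\la$ lexicographically by $t$. Finally, put
\[
\Sigma^\Gamma=\{s(b)\mid\la\in\Gamma,\ b\in B_w(\la)\}.
\]
In finite type, parts (i) and (ii) below are due to Caldero and Littelmann.

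\begin{sublemma} -- \label{cone}
(i) The points $s(b)$ form a monoid, and (\ref{lead}) holds in $R/I_w$.\\
(ii) The monoid $\Sigma^\Gamma$ is the intersection of $\Z\Gamma\times\Z^\ell$
with a rational polyhedral cone.\\
(iii) If $w\in W^J$, then each $a\in\N^\ell$ is attained on $\Sigma^\Gamma$.
\end{sublemma}

\proof (i) Put $F^{(t)}=F_{i_1}^{(t_1)}\cdots F_{i_\ell}^{(t_\ell)}$, so that
$F^{(t)}\eta_\la\in V_w(\la)$. By (K1), $p_b(F^{(t)}\eta_\la)$ is $1$ if
$(\la,t)=s(b)$, and is $0$ if $(\la,t)>s(b)$. So the leading term of a nonzero
$f\in(R/I_w)(\la)$ is $f(F^{(t)}\eta_\la)p_{(\la,t)}$, for the largest $t$ with
$f(F^{(t)}\eta_\la)\ne0$. The $q$-binomial formula gives
\[
\iota(F^{(t)}\eta_{\la+\mu})=\sum_{r+r'=t}v^{\omega((\la,r),(\mu,r'))}
F^{(r)}\eta_\la\otimes F^{(r')}\eta_\mu ,
\]
where $\omega((\la,r),(\mu,r'))=\sum_kd_{i_k}a_k(\la,r)r'_k$ is bilinear. The
assertion follows.

(ii) Suppose that $(\la,t)\in\Z\Gamma\times\Z^\ell$ and that
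$n(\la,t)=s(b')\in\Sigma^\Gamma$. Then $\la\in\Gamma$. By (K4) and descending
induction on $k$, the element
$\tf_{i_k}^{t_k}\cdots\tf_{i_\ell}^{t_\ell}b_\la$ is nonzero and is sent by
$S_n$ to $b'^{(k)}$. It follows that $(\la,t)\in\Sigma^\Gamma$. So it remains to
prove that the convex cone $\Q_{\ge0}\Sigma^\Gamma$ is finitely generated.

Let $\la_1,\dots,\la_r$ generate $\Gamma$. List the weights $x\la_1$ with
$x\le w$, in an order refining decreasing Bruhat order, then the weights
$x\la_2$, and so on. Call the list $\xi_1,\dots,\xi_N$. For $z\in\N^N$, put
\[
b(z)=b_{\xi_1}^{\otimes z_1}\otimes\dots\otimes b_{\xi_N}^{\otimes z_N},\qquad
\la(z)=\sum z_j\xi_j^+,
\]
where $\xi_j^+$ is the dominant weight conjugate to $\xi_j$. By (K4), each
$b\in B_w(\la)$ with $\la\in\Gamma$ has a dilate $S_n(b)$ of the form $b(z)$.

Put $M_j=\max_{0\le k\le j}\big(-\sum_{l\le k}z_l\langle h_i,\xi_l\rangle\big)$.
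By the signature rule, $\eps_i(b(z))=M_N$. If $z$ is sufficiently divisible,
then $\te_i^{\max}$ replaces the last
$(M_j-M_{j-1})/|\langle h_i,\xi_j\rangle|$ factors of the $j$-th block by
$b_{s_i\xi_j}$, and leaves alone the blocks with
$\langle h_i,\xi_j\rangle\ge0$. The result is a word of the same kind, whose
block lengths are piecewise linear in $z$. Iterating, we find a continuous,
positively homogeneous, rational piecewise linear map $\tau$ such that the
numbers $t_k$ of $b(z)$ are the $\tau_k(z)$, whenever $z$ is divisible by a
certain fixed integer. For such $z$, we have $b(z)\in B_w(\la(z))$ if and only
if
\[
\sum z_j\xi_j+\sum\tau_k(z)\alpha_{i_k}=\la(z).
\]
The nonnegative solutions of this equation form a finite union of rational
polyhedral cones, on each of which $z\mapsto(\la(z),\tau(z))$ is linear. The
images of their rational points make up $\Q_{\ge0}\Sigma^\Gamma$, which is
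therefore finitely generated.

(iii) We use induction on $\ell$. Put $\la_0=\sum\la_j$, $i=i_1$ and $w'=s_iw$.
Then $w'\in W^J$ and $\langle h_i,w'\la_0\rangle>0$. Choose $b'\in B_{w'}$, of
degree in $\Gamma$, with coordinates $a_2,\dots,a_\ell$. By (i) and Lemma
\ref{extremal}, the element $b''=b_{Nw'\la_0}\otimes b'$ has the same
coordinates $a_k$. For large $N$, (K3) gives $\eps_i(b'')=0$ and
$\varphi_i(b'')\ge a_1$. Take $b=\tf_i^{\varphi_i(b'')-a_1}b''$.\qed

For $b\in B_w$, consider the subword of $(i_1,\dots,i_\ell)$ formed by the
positions with $a_k=0$. Let $x(b)$ be its Demazure product, that is, the largest
element of $W$ having a reduced word inside this subword. In finite type, part
(i) of the next lemma is contained in [F].

\begin{sublemma} -- \label{subword}
Let $b\in B_w(\la)$.\\
(i) If $\la$ is regular, then $b\in B^u(\la)$ if and only if $u\le x(b)$.\\
(ii) If $b'\in B_{x(b)}(\mu)$, then $b\otimes b'\in B_w(\la+\mu)$.
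\end{sublemma}

\proof Both statements are clear when $\ell=0$, and we use induction. Put
$i=i_1$, and let $x'=x(b^{(2)})$ be computed for the word $(i_2,\dots,i_\ell)$.
Then $x(b)=x'$ if $a_1>0$, and $x(b)=\max(x',s_ix')$ if $a_1=0$.

(i) If $a_1>0$, then $b$ is not lowest in its $i$-string. By (K2), $b\in B^u$ if
and only if $b^{(2)}\in B^u$. If $a_1=0$, then (K2) shows that $b\in B^u$ if and
only if $b^{(2)}\in B^y$, where $y=\min(u,s_iu)$. By the lifting property of the
Bruhat order, $y\le x'$ is equivalent to $u\le\max(x',s_ix')$.

(ii) By (K3), $\te_i^{\max}(b\otimes b')=b^{(2)}\otimes\te_i^kb'$, with
$k=\eps_i(b')$ if $a_1=0$. In both cases $\te_i^kb'\in B_{x'}(\mu)$, by (K2),
and the induction hypothesis applies.\qed

Let $\Delta(u)$ be the set of $F\subseteq\{1,\dots,\ell\}$ such that the letters
in positions outside $F$ contain a reduced word for $u$. This is the
{\em subword complex} of Knutson and Miller. It is shellable, and its facets
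have cardinality $\ell(w)-\ell(u)$ [KM; \S2]. Put
\[
B_{u,w}=\{b\in B_w\mid u\le x(b)\}=\{b\in B_w\mid\supp s(b)\in\Delta(u)\}.
\]

\begin{subproposition} -- \label{basis}
(i) The space $I_{u,w}$ is an ideal, and is spanned by the $p_b$ with
$b\notin B_{u,w}$. It agrees with $I_w+I^u$ in regular degrees. Each $p_{w\mu}$
is a regular normal element of $R_{u,w}$.\\
(ii) The algebra $R^\Gamma_{u,w}$ is of type $(\Sigma^\Gamma,\Delta(u))$, and
$C_{u,w}$ is of type $(\N^\ell,\Delta(u))$.\\
(iii) Let $\la_0$ be the sum of a set of generators of $\Gamma$. Then
$R^\Gamma_{u,w}[p_{w\la_0}^{-1}]$ is an iterated skew Laurent extension of
$C_{u,w}$.
\end{subproposition}

Here $C_{u,w}$ is graded by the root lattice, through the weights
$\sum a_k\beta_k$. We make it connected graded by any integral linear form that
is positive on the $\beta_k$.

\medskip
\proof By Lemmas \ref{extremal} and \ref{cone}, left multiplication by
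$p_{w\mu}$ in $R/I_w$ sends the basis element with coordinates $(\la,a)$ to the
one with coordinates $(\la+\mu,a)$. Taking $\mu=\rho$ and using Lemma
\ref{subword}(i), we obtain the description of $I_{u,w}$ and the regularity of
each $p_{w\mu}$. Since $p_{w\mu}$ commutes up to a power of $q$ with the basis
of $R/I_w$, it is normal, and the right ideal $I_{u,w}$ is two-sided. This
proves (i), and Lemma \ref{cone} gives the first half of (ii).

The $p_{w\mu}$ satisfy $p_{w\mu}p_{w\mu'}=p_{w(\mu+\mu')}$. Invert all of them
in $R_{u,w}$. The element $p_{w\la}^{-1}p_b$, for $b\in B_{u,w}(\la)$, depends
only on the coordinates $a$ of $b$. These elements form a basis of the component
of degree zero. By Lemma \ref{cone}(iii), every $a$ with support in $\Delta(u)$
is attained with $\la\in\N\rho$, and also with $\la\in\Gamma$. So $C_{u,w}$ is
the component of degree zero of $R^\Gamma_{u,w}[p_{w\la_0}^{-1}]$ as well. It
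satisfies (\ref{lead}), with the same form $\omega$ restricted to $\la=0$. For
(iii), adjoin the $p_{w\mu}^{\pm1}$ as $\mu$ runs through a basis of
$\Z\Gamma$.\qed

\subsection{Integrality and normality.}

We write $A_{u,w}=R^{\N\rho}_{u,w}$ and $c_x=p_{x\rho}$. In each degree $n\rho$,
including degree zero, the basis of $A_{u,w}$ is indexed by $B_w\cap B^u$.

\begin{sublemma} -- \label{closed}
The conditions imposed on $c$ in Proposition \ref{descent} hold in the following
cases.\\
(i) The algebra $A$ is a subalgebra of $R^\Gamma_{u,w}$ spanned by the $p_s$
with support in a subcomplex of $\Delta(u)$, and $c=p_{w\la}$ with
$\la\in\Gamma$.\\
(ii) We have $A=A_{u,w}$ and $c=c_u$. Moreover, $c_u$ is regular in $A_{u,w}$.
\end{sublemma}

\proof (i) Put $s_0=s(b_{w\la})$, whose support is empty. The ideal $Ac^N$ is
spanned by those $p_s\in A$ with $s-Ns_0\in\Sigma^\Gamma$. If
$ns-N(n-1)s_0\in\Sigma^\Gamma$ for all $n$, divide by $n$ and pass to the limit.
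Lemma \ref{cone}(ii) then gives $s-Ns_0\in\Sigma^\Gamma$.

(ii) If $b\in B_{u,w}$, then $b_{Nu\rho}\in B_{x(b)}(N\rho)$. By Lemmas
\ref{extremal}(ii) and \ref{subword}(ii), the product $p_bc^N$ is the basis
element of $A$ indexed by $b\otimes b_{Nu\rho}$. Conversely, if
$b\otimes b_{Nu\rho}$ lies in $B_w\cap B^u$, then so does $b$. Thus $c$ is
regular, and $Ac^N$ is spanned by the basis elements whose last $N$ tensor
factors in $B(\rho)$ are equal to $b_{u\rho}$.

Suppose that $b\in B_{u,w}(d\rho)$ and that $p_{S_nb}\in Ac^{N(n-1)}$ for all
$n$. Then $d\ge N$, and we write $b=b_1\otimes b_2$ with $b_2\in B(N\rho)$. The
$nN$ factors of $S_n(b_2)$ lie in the finite set $B_w(\rho)$, and all but at
most $N$ of them equal $b_{u\rho}$. Hence $n(\wt b_2-Nu\rho)$ is bounded. So
$b_2=b_{Nu\rho}$, and $p_b\in Ac^N$.\qed

We now come to the recursion. Let $\ell\ge1$, and put $i=i_1$ and $w'=s_iw$. Let
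$y\le w$ satisfy $s_iy>y$, so that $y\le w'$ and $s_iy\le w$. Put $Y=A_{y,w}$.
By (K2), the index set of the basis of $Y$ is a union of $i$-strings, and the
transposes of the $E_i^{(n)}$ and $F_i^{(n)}$ act on $Y$. Let $D$ be the span of
the $p_b\in Y$ with $\varphi_i(b)=0$.

\begin{subproposition} -- \label{recursion}
The space $D$ is a subalgebra of $Y$, in which $c_w$ and $c_{s_iy}$ are regular
and normal. Moreover:\\
(i) $D[c_w^{-1}]\cong A_{y,w'}[c_{w'}^{-1}]$;\\
(ii) $D[c_{s_iy}^{-1}]\cong A_{s_iy,w}[c_{s_iy}^{-1}]$;\\
(iii) $Y[c_w^{-1}]$ is an Ore extension of $D[c_w^{-1}]$.
\end{subproposition}

\proof Put $\partial_nf=f\circ E_i^{(n)}$, and let $Y_n$ be the span of the
$p_b\in Y$ with $\varphi_i(b)\le n$. By (K1), $Y_n$ is the common kernel of the
$\partial_k$ with $k>n$. Also, $\partial_n$ maps $Y_n$ to $D=Y_0$ with kernel
$Y_{n-1}$. On a tensor product, $E_i^{(n)}$ acts by
$\sum_{j+k=n}v^{-d_ijk}E_i^{(j)}\otimes E_i^{(k)}K_i^{-j}$. So, for weight
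vectors $f\in Y_j$ and $g\in Y_k$, we have $fg\in Y_{j+k}$ and
\begin{equation}\label{leibniz}
\partial_{j+k}(fg)=q^{d_ij(k-\langle h_i,\wt g\rangle)}\,\partial_j(f)\,\partial_k(g).
\end{equation}
No $q$-integer appears here, which is why roots of unity cause no difficulty. In
particular, $D$ is a subalgebra. In the same way, the $p_b\in Y$ with
$\eps_i(b)=0$ span a subalgebra $D^-$.

(i) For $p_b\in D^-$, put $k=\langle h_i,\wt b\rangle=\varphi_i(b)$ and
$\theta(p_b)=\partial_kp_b=p_{\tf_i^kb}$. The map $\theta:D^-\to D$ is
bijective, and is multiplicative by (\ref{leibniz}). It sends $c_{w'}$ to $c_w$.
An element of $B_w$ with $\eps_i=0$ lies in $B_{w'}$. So the projection
$Y\to A_{y,w'}$ identifies $D^-$ with the span of the basis elements of
$A_{y,w'}$ that have $\eps_i=0$. For any basis element $p_b$ of $A_{y,w'}$, the
product $c_{w'}^Np_b$ is indexed by $b_{Nw'\rho}\otimes b$. This has $\eps_i=0$
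for large $N$, by (K3), because $\langle h_i,w'\rho\rangle>0$. Hence
$D^-[c_{w'}^{-1}]\cong A_{y,w'}[c_{w'}^{-1}]$.

(ii) An element of $B^y$ with $\varphi_i=0$ lies in $B^{s_iy}$. So the
projection $Y\to A_{s_iy,w}$ identifies $D$ with the span of the basis elements
of $A_{s_iy,w}$ that have $\varphi_i=0$. In particular, $c_{s_iy}$ is regular
and normal in $D$. For any basis element $p_b$ of $A_{s_iy,w}$, the product
$p_bc_{s_iy}^N$ is indexed by $b\otimes b_{Ns_iy\rho}$. This has $\varphi_i=0$
for large $N$, because $\langle h_i,s_iy\rho\rangle<0$. This proves (ii).

(iii) Put $c=c_w$ and $z=p_{\te_ib_{w\rho}}$. Then $z\in Y_1$ and
$\partial_1z=c$. By (\ref{leibniz}), $\partial_n(gz^n)=q^\bullet gc^n$ for
$g\in D$, with an exponent independent of $g$. Since $c$ is regular, the powers
of $z$ are left linearly independent over $D$. If $f\in Y_n$, then
$\partial_n(c^nf)=c^n\partial_nf\in Dc^n$, and so $c^nf\in Dz^n+Y_{n-1}$. By
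induction on $n$, the powers of $z$ form a basis of $Y[c^{-1}]$ as a left
$D[c^{-1}]$-module.

Finally, let $g$ be a basis element of $D$. Then $\partial_1(zg)$ and
$\partial_1(gz)$ agree up to a power of $q$, so that $zg-q^\bullet gz\in D$.
Also, $z$ commutes with $c$ up to a power of $q$. Thus
$zg=\sigma(g)z+\delta(g)$ for all $g\in D[c^{-1}]$, where $\sigma$ and $\delta$
take values in $D[c^{-1}]$ and $\sigma$ is diagonal and bijective.
Associativity forces $\sigma$ to be an automorphism and $\delta$ to be a
$\sigma$-derivation.\qed

\begin{subtheorem} -- \label{normal}
For every field $\k$ and every $q\in\k^\ast$, the algebras $R^\Gamma_{u,w}$ and
$C_{u,w}$ are noetherian normal domains.
\end{subtheorem}

\proof They are noetherian by Propositions \ref{genCM} and \ref{basis}. We first
treat $A_{u,w}$, by induction on $\ell(w)$. If $w=1$, it is a polynomial ring in
one variable. Otherwise, put $y=\min(u,s_iu)$ and keep the above notation. The
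algebra $A_{u,w}$ is either $Y$ or $A_{s_iy,w}$.

By the induction hypothesis and Proposition \ref{recursion}(i), $D[c_w^{-1}]$ is
a normal domain. By part (iii), so is $Y[c_w^{-1}]$. The basis of $D$ is cut out
of that of $Y$ by the condition $a_1=0$. Hence $D$ is of type
$(\Sigma^{\N\rho},\Delta')$, where $\Delta'$ consists of the faces of
$\Delta(y)$ that do not contain $1$. Proposition \ref{descent} and Lemma
\ref{closed}(i) now show that $Y$ and $D$ are normal domains. Therefore
$D[c_{s_iy}^{-1}]\cong A_{s_iy,w}[c_{s_iy}^{-1}]$ is a normal domain. By
Proposition \ref{descent} and Lemma \ref{closed}(ii), so is $A_{s_iy,w}$. This
completes the induction.

Next, $A_{u,w}[c_w^{-1}]=C_{u,w}[c_w^{\pm1};\sigma]$, where $\sigma$ acts by a
scalar on each weight space. So $C_{u,w}$ is a normal domain, by Lemma
\ref{laurent}. Proposition \ref{basis}(iii) shows that
$R^\Gamma_{u,w}[p_{w\la_0}^{-1}]$ is a normal domain. One more application of
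Proposition \ref{descent} and Lemma \ref{closed}(i) finishes the proof.\qed

\begin{subremark} -- \label{classical}\rm
Let $\mathfrak g$ be of finite type, with simply connected group $G$, and take
$(\k,q)=(\C,1)$. Put $X_w=\overline{BwB/B}$, $X^u=\overline{B^-uB/B}$ and
$X=X_w\cap X^u$. The ideal $I_w+I^u$ has zero set $X$, on which $p_{w\rho}$ does
not vanish identically. Its saturation $I_{u,w}$ is prime, by the theorem with
$\Gamma=P^+$, and so is the ideal of $X$. Hence $R^\Gamma_{u,w}$ is the
homogeneous coordinate ring of the image $\Pi$ of $X$ in $G/P_J$. Similarly,
$C_{u,w}$ is the coordinate ring of $O=X\cap BwB/B$, which maps isomorphically
onto an open subset of $\Pi$.
\end{subremark}

\subsection{The AS-Cohen-Macaulay and AS-Gorenstein properties.}

A connected graded algebra has {\em enough normal elements} if each graded prime
factor other than $\k$ contains a nonzero homogeneous normal element of positive
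degree. We use the following result [JZ; Theorem 6.2]. A noetherian
AS-Cohen-Macaulay domain with enough normal elements is AS-Gorenstein if and
only if its Hilbert series satisfies $H(z^{-1})=\pm z^NH(z)$ for some $N\in\Z$.

\begin{subtheorem} -- \label{CM}
For every $\k$ and $q$, the algebras $R^\Gamma_{u,w}$ and $C_{u,w}$ are
AS-Cohen-Macaulay, of dimensions $\ell(w)-\ell(u)+\rk\Gamma$ and
$\ell(w)-\ell(u)$, respectively. Each is AS-Gorenstein if and only if the
corresponding commutative ring for $(\k,q)=(\C,1)$ is Gorenstein.
\end{subtheorem}

\proof The rank condition of Proposition \ref{genCM} holds by Lemma
\ref{cone}(iii), since all points with $\la\in\Gamma$ and $a=0$ lie in
$\Sigma^\Gamma$. This gives the first assertion. By Proposition \ref{basis}, the
Hilbert series do not depend on $\k$ or $q$. So, in view of Theorem
\ref{normal}, it remains to find enough normal elements.

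The $R$-matrix [Lu; 32.1.5] gives a $U$-isomorphism
$V(\la)\otimes V(\mu)\to V(\mu)\otimes V(\la)$ that is compatible with $\iota$.
It sends a product $x\otimes y$ of weight vectors to $v^\bullet y\otimes x$ plus
terms $y'\otimes x'$ with $\wt x'<\wt x$ and $\wt y'>\wt y$. There are no such
terms when $y=\eta_\mu$. The integral vectors $x\otimes\eta_\mu$ generate the
integral form of the tensor product under the divided powers of the $F_i$, so
the isomorphism preserves integral forms. Hence, for weight vectors
$f\in R(\la)$ and $g\in R(\mu)$,
\[
gf=q^\bullet fg+\sum f'g',\qquad f'\in R(\la),\ g'\in R(\mu),\ \wt f'>\wt f .
\]
Let $\mathfrak p$ be a graded prime of $R^\Gamma_{u,w}$ other than the
augmentation ideal. Choose $\la\ne0$ with $R_{u,w}(\la)\not\subseteq\mathfrak
p$, and a weight vector $f\in R_{u,w}(\la)\setminus\mathfrak p$ of maximal
weight. Then $f$ is normal modulo $\mathfrak p$. For $C_{u,w}$, apply the same
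argument to the elements $p_{w\la}^{-1}f$ with $\wt f\ne w\la$.\qed

For the rest of this section, $\mathfrak g$ is of finite type. A
{\em weight function} on the Bruhat interval $[u,w]$ is a map $\chi:[u,w]\to P$
such that $\chi(x)-\chi(s_\beta x)\in\Z\beta$, whenever $\beta$ is a positive
root and both $x$ and $s_\beta x$ lie in $[u,w]$. When $x'=s_\beta x$ covers
$x$, we define an integer $n_\chi(x,x')$ by
\[
\chi(x)-\chi(x')=n_\chi(x,x')\beta .
\]
We write $n_\la$ for the integers attached to the weight function
$x\mapsto x\la$. Following [KLS(1)], we write $u\le_Jx$ if there is a chain of
covers from $u$ to $x$ in which each step changes the coset modulo $W_J$.

We use the notation of Remark \ref{classical}, and let $T=B\cap B^-$. Let
$\Omega(u,w)$ be the union of the cells $B^-xB/B$ with $x\in[u,w]$. It contains
$X$, and is the smallest $B^-$-stable open subset of $X^u$ containing the point
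$w$. The weights of the fibres of a $T$-equivariant line bundle $L$ on
$\Omega(u,w)$ give a weight function $\chi_L$. We choose the sign so that
$n_{\chi_L}(x,x')$ is the degree of $L$ on the curve $X_{x'}\cap X^x$.

\begin{sublemma} -- \label{gkm}
Every weight function on $[u,w]$ is of the form $\chi_L$.
\end{sublemma}

\proof A weight function is determined by its values at $u$ and at the atoms of
$[u,w]$. Indeed, any other element covers two elements of the interval, and the
two roots involved are linearly independent. We use induction on $\ell(w)$, the
case $w=1$ being trivial. Choose a simple reflection $s=s_\alpha$ with $sw<w$.

Suppose first that $su>u$. By induction, $\chi$ agrees on $[u,sw]$ with some
$\chi_L$. Up to a character, $L$ is given by a $T$-stable Weil divisor, which we
extend to the normal variety $X^u$. The parabolic subgroup generated by $B^-$
and $s$ acts on $X^u$. Being a connected linear group, it fixes divisor classes,
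and so preserves the Cartier locus of each divisor. Hence a divisor which is
Cartier on $\Omega(u,sw)$ is Cartier on $\Omega(u,w)$. Thus $L$ extends to
$\Omega(u,w)$. The only possible atom of $[u,w]$ outside $[u,sw]$ is $su$. If
$su\not\le sw$, then the divisor $X^{su}$ misses $\Omega(u,sw)$, and so is also
Cartier on $\Omega(u,w)$. It has degree one on the curve joining $u$ to $su$.
Adding a multiple of it, we arrange that $\chi_L=\chi$ at $u$ and at all atoms.

Now suppose that $su<u$. If $u\le sx<x\le w$, then
$\chi(x)-s\chi(sx)=k_x\alpha$ for some integer $k_x$. If $x\ne w$, there is a
cover $x'=s_\beta x$ of $x$ with $sx'<x'\le w$, by the chain property
[BB; 2.5.5]. Then $\beta\ne\alpha$ and $(k_x-k_{x'})\alpha\in\Z\beta$, so
$k_x=k_{x'}$. Thus $k_x$ is constant. After adding a constant weight to $\chi$,
we may assume that it is zero.

The rule $\chi(sx)=s\chi(x)$ now extends $\chi$ to
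$[su,w]=[u,w]\cup s[u,w]$. The extension is a weight function. For, let
$x<x'=s_\beta x$ in $[su,w]$. The required condition is clear if $\beta=\alpha$
or if $x\ge u$. Otherwise $u\le sx<sx'\le w$, and we apply $s$ to the condition
for this pair. The first case gives a line bundle on $\Omega(su,w)$, which we
restrict to $\Omega(u,w)$.\qed

\begin{subtheorem} -- \label{Gor}
Let $\mathfrak g$ be of finite type, and let $\k$ and $q$ be arbitrary.\\
(i) The algebra $C_{u,w}$ is AS-Gorenstein if and only if there is a weight
function $\chi$ on $[u,w]$ with $n_\chi(u,x)=1$ for every atom $x$.\\
(ii) The algebra $R^{\N\la}_{u,w}$ is AS-Gorenstein if and only if there are a
weight function $\chi$ as in (i) and an integer $N$ such that
\[
n_\chi(x,w)+1=N\,n_\la(x,w)
\]
for every coatom $x$ of $[u,w]$ with $u\le_Jx$.
\end{subtheorem}

\proof By Theorem \ref{CM}, we may take $(\k,q)=(\C,1)$. We may also assume that
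$u<w$. Let $L$ be an equivariant line bundle on $\Omega(u,w)$, and put
$\chi=\chi_L$. The torus contracts each of the affine open subsets
$X\cap B^-uB/B$ and $O$ of $X$ to its fixed point. So $L$ has nowhere vanishing
eigensections $\sigma_u$ and $\sigma_w$ on these two sets. We claim that, on
$X$,
\begin{equation}\label{div}
\begin{aligned}
{\rm div}\,\sigma_u&=\sum_{x\ {\rm atom}}n_\chi(u,x)[X_w\cap X^x],\\
{\rm div}\,\sigma_w&=\sum_{x\ {\rm coatom}}n_\chi(x,w)[X_x\cap X^u].
\end{aligned}
\end{equation}
Let $x$ be a coatom. The normal variety $X_w$ is smooth at $x$, so $X_x$ has a
local equation there. Intersections of Schubert and opposite Schubert varieties
are reduced and normal [KLS(1); \S4]. So this equation cuts out $X_x\cap X^u$ in
$X$, and cuts out the point $x$ in the curve $X_w\cap X^x$. No other component
of $X\setminus O$ contains $x$, and the rest of the curve lies in $O$. Hence the
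order of $\sigma_w$ along $X_x\cap X^u$ is the degree of $L$ on the curve. The
formula for $\sigma_u$ is symmetric.

By [KLS(1); \S\S3, 5], an anticanonical divisor of $\Pi$ is the sum
$\partial\Pi$ of the projected Richardson divisors in $\Pi$. These are the
birational images of the $X_w\cap X^x$ for the atoms $x$, and of the
$X_x\cap X^u$ for the coatoms $x$ with $u\le_Jx$.

(i) Put $Z=\sum X^x$, summed over the atoms. The graded Cohen-Macaulay ring
$C_{u,w}$ is Gorenstein if and only if $Z\cap O$ is principal on $O$. Near $w$,
the pair $(X^u,Z)$ is the product of $(O,Z\cap O)$ with the cell $B^-wB/B$. So,
if $Z\cap O$ is principal, then $Z$ is Cartier at $w$, and hence on
$\Omega(u,w)$. The canonical section of $L={\mathcal O}(Z)$ serves as
$\sigma_u$, and (\ref{div}) shows that $\chi_L$ has the required property.
Conversely, given $\chi$, choose $L$ by Lemma \ref{gkm}. Then
$\sigma_u/\sigma_w$ has divisor $Z\cap O$ on $O$.

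(ii) The ring $R^{\N\la}_{u,w}$ is normal and Cohen-Macaulay. It is therefore
Gorenstein if and only if $\partial\Pi$ is linearly equivalent to a multiple of
the hyperplane class [GW; 5.1.9]. This says that
$\partial\Pi={\rm div}(g\,p_{w\la}^N)$, for some rational function $g$ and some
integer $N$. On $O$, the equation reads ${\rm div}\,g=Z\cap O$. It is solvable
exactly when $\chi$ exists as in (i). In that case $g$ is a scalar multiple of
$\sigma_u/\sigma_w$, since the units of $C_{u,w}$ are constant. By (\ref{div}),
the order of $g\,p_{w\la}^N$ along $X_x\cap X^u$ is
$Nn_\la(x,w)-n_\chi(x,w)$. Setting this equal to $1$ for the coatoms with
$u\le_Jx$ gives the result.\qed

\begin{subexample} -- \rm
Take $u=1$. Up to a constant, the weight function in (i) is $x\mapsto x\rho$.
The coatoms that occur in (ii) are those in $W^J$. In a grassmannian, with its
Pl\"ucker embedding, they correspond to the corners of the Young diagram of $w$.
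For the corner in row $j$ and column $k$, we have $n_\la=1$ and
$n_\rho=j+k-1$. So the ring is AS-Gorenstein exactly when all corners lie on one
antidiagonal. This is the condition on blocks and gaps of
[LenRi(2); Theorem 3.2.2], written for the opposite Borel subgroup.
\end{subexample}

\section{Application to quantum grassmannians and quantum matrices.}\label{appl}

Let $\mathfrak g=\mathfrak{sl}_n$, let $\varpi$ be the $m$-th fundamental weight
and let $\Gamma=\N\varpi$. We use the notation of [LenRi(2)] for the quantum
grassmannian $\Oq(G_{m,n}(\k))$ and its quantum Pl\"ucker coordinates $[I]$.

Taking matrix coefficients of the natural representation gives a graded
homomorphism from $\Oq(G_{m,n}(\k))$ to $\bigoplus_dR(d\varpi)$. It sends the
$[I]$ to the basis of $R(\varpi)$, and it is an isomorphism for all $\k$ and
$q$. To see this, let $w$ be the longest element of $W^J$. Each $\beta_k$
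contains $\alpha_m$ exactly once, and $w\varpi+\beta_k$ is a weight of
$V(\varpi)$. So $a=0$ and all the unit vectors $a$ occur in degree $\varpi$. By
(\ref{lead}), the image has Gelfand-Kirillov dimension at least $m(n-m)+1$. As
$\Oq(G_{m,n}(\k))$ is a domain of this dimension, the map is injective. The two
Hilbert series agree, so it is surjective.

The pairs $u\le w$ with $w\in W^J$ correspond bijectively to the positroid
varieties $\Pi$ [KLS(2)]. Let $I_\Pi$ be the ideal of $\Oq(G_{m,n}(\k))$ with
quotient $R^\Gamma_{u,w}$. By Proposition \ref{basis}, it is spanned by basis
elements whose index set does not depend on $\k$ or $q$. In particular, it
contains $[I]$ exactly when the classical Pl\"ucker coordinate vanishes on
$\Pi$.

\begin{theorem} -- \label{positroid}
Let $\k$ be a field, $q\in\k^\ast$ and $\Pi$ a positroid variety.\\
(i) The quantum Pl\"ucker coordinates in $I_\Pi$ generate it as a right ideal.\\
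(ii) The ring $\Oq(G_{m,n}(\k))/I_\Pi$ is an AS-Cohen-Macaulay normal domain. It
is AS-Gorenstein exactly under the condition of Theorem \ref{Gor}(ii).\\
(iii) If $q$ is not a root of unity, then the $I_\Pi$ and the augmentation ideal
are all the torus-invariant prime ideals of $\Oq(G_{m,n}(\k))$.
\end{theorem}

\proof Part (ii) is a special case of the results of Section \ref{main}. For
(i), let $S\subseteq\{1,\dots,n\}$ and $r\ge1$. Let $M_{S,r}$ be the span of the
$[I]$ with $|I\cap S|\ge r$. We claim that the dimension of $M_{S,r}R(d\varpi)$
does not depend on $\k$ or $q$.

If $S$ is an initial interval, then these $[I]$ form an ideal of the poset of
quantum Pl\"ucker coordinates. The two-sided ideal that they generate is spanned
by the standard monomials beginning with one of them [LenRi(1); 1.2.5]. So it
equals the right ideal that they generate, and the claim holds for such $S$.

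It remains to compare $S$ with $s_iS$, where $i\in S$ and $i+1\notin S$. A
suitable one of Lusztig's symmetries $T_i$ preserves integral forms and acts on
a tensor product by
\[
(T_i\otimes T_i)\circ L,\qquad L=\sum_{k\ge0}\gamma_k\,E_i^{(k)}\otimes F_i^{(k)},
\]
with $\gamma_k\in\Z[v^{\pm1}]$ and $\gamma_0=1$ [Lu; 5.3.4]. Its transpose
permutes the $[I]$, up to nonzero scalars, as $s_i$ does. Thus it carries
$M_{S,r}$ to $M_{s_iS,r}$. The latter space is stable under the transposes of
the $E_i^{(k)}$, so the unipotent transpose of $L$ maps
$M_{s_iS,r}\otimes R(d\varpi)$ onto itself. Hence the transpose of $T_i$ maps
$M_{S,r}R(d\varpi)$ bijectively onto $M_{s_iS,r}R(d\varpi)$. The claim follows.

Now let $S$ be a cyclic interval. For $(\k,q)=(\C,1)$, the space $M_{S,r}$
generates the ideal of a cyclically shifted Schubert variety $\Pi'$, provided
that its zero set is not empty. This is a positroid variety. For any $\k$ and
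$q$, the right ideal generated by $M_{S,r}$ is contained in $I_{\Pi'}$. The two
have the same Hilbert series, and so are equal.

Finally, for $(\k,q)=(\C,1)$, the ideal $I_\Pi$ is generated by Pl\"ucker
coordinates, each of which vanishes on one of the varieties $\Pi'\supseteq\Pi$
[KLS(2); \S5]. Thus $I_\Pi=\sum_{\Pi'\supseteq\Pi}I_{\Pi'}$. All these ideals
are spanned by basis elements, so this is an equality between index sets. It
therefore holds for all $\k$ and $q$, which proves (i).

For (iii), the $I_\Pi$ are distinct torus-invariant primes. By [LLR], the
torus-invariant primes other than the augmentation ideal are counted by the
Cauchon diagrams on Young diagrams inside an $m\times(n-m)$ rectangle. These
diagrams also count the positroid varieties [KLS(2)].\qed

Now take $\mathfrak g=\mathfrak{sl}_{m+n}$, and let $w$ be the longest element
of $W^J$. Dehomogenisation at $p_{w\varpi}$ identifies $\Oq(M_{m,n}(\k))$ with
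$C_{1,w}$, and identifies the quantum minors with the elements
$[I]p_{w\varpi}^{-1}$ other than $1$ [LenRi(2); Section 1].

\begin{corollary} --
For every $\k$ and $q$, each $C_{u,w}$ is a quotient of $\Oq(M_{m,n}(\k))$ by
quantum minors, and is an AS-Cohen-Macaulay normal domain. If $q$ is not a root
of unity, then every torus-invariant prime factor of $\Oq(M_{m,n}(\k))$ is of
this form.
\end{corollary}

\proof The first statement follows from Theorems \ref{normal}, \ref{CM} and
\ref{positroid}(i). By [LLR], the torus-invariant primes of $\Oq(M_{m,n}(\k))$
correspond to those of $\Oq(G_{m,m+n}(\k))$ that do not contain $p_{w\varpi}$.
The second statement then follows from Theorem \ref{positroid}(iii).\qed

For $q$ not a root of unity, generation by quantum minors is a theorem of
Casteels [Cas]. The generalised quantum determinantal rings are the $C_{u,w}$
with $u\in W^J$ and $u\ne w$, so the corollary contains the normality theorem of
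[LenRi(3)].

\begin{remark} -- \rm
Theorem \ref{CM} decides the AS-Gorenstein property in all cases, through a
Hilbert series that counts elements of $B_{u,w}$. We have obtained the more
explicit criterion of Theorem \ref{Gor} only in finite type, for the affine
charts and for $\Gamma=\N\la$. Also, Theorem \ref{positroid}(i) cannot extend to
all types: an example in [KLS(1); \S4] shows that, already for $q=1$, a
projected Richardson variety need not be cut out by linear equations.
\end{remark}

\section*{References.}
\begingroup\small\setlength{\parindent}{0pt}

{\bf [AP]} D. Anderson and S. Payne. {\em On Chow and Picard groups of Richardson varieties.} arXiv:2610.15161.

{\bf [BB]} A. Bj\"orner and F. Brenti. Combinatorics of Coxeter groups. Springer, 2005.

{\bf [BH]} W. Bruns and J. Herzog. Cohen-Macaulay rings. Cambridge University Press, 1993.

{\bf [Bu]} A.S. Buch. {\em Cominuscule Richardson varieties.} arXiv:2610.18680.

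{\bf [Cal]} P. Caldero. {\em Toric degenerations of Schubert varieties.} Transform. Groups 7 (2002).

{\bf [Cas]} K. Casteels. {\em Quantum matrices by paths.} Algebra Number Theory 8 (2014).

{\bf [D]} V. Deodhar. {\em On some geometric aspects of Bruhat orderings. I.} Invent. Math. 79 (1985).

{\bf [F]} N. Fujita. {\em Schubert calculus from polyhedral parametrizations of Demazure crystals.} arXiv:2008.04599.

{\bf [G]} M. Gorelik. {\em The prime and the primitive spectra of a quantum Bruhat cell translate.} J. Algebra 227 (2000).

{\bf [GW]} S. Goto and K. Watanabe. {\em On graded rings, I.} J. Math. Soc. Japan 30 (1978).

{\bf [J]} A. Joseph. Quantum groups and their primitive ideals. Springer, 1995.

{\bf [JZ]} P. J\o rgensen and J.J. Zhang. {\em Gourmet's guide to Gorensteinness.} Adv. Math. 151 (2000).

{\bf [Ka(1)]} M. Kashiwara. {\em Global crystal bases of quantum groups.} Duke Math. J. 69 (1993).

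{\bf [Ka(2)]} M. Kashiwara. {\em The crystal base and Littelmann's refined Demazure character formula.} Duke Math. J. 71 (1993).

{\bf [Ka(3)]} M. Kashiwara. {\em Similarity of crystal bases.} Contemp. Math. 194 (1996).

{\bf [Ka(4)]} M. Kashiwara. Bases cristallines des groupes quantiques. Cours Sp\'ecialis\'es 9, Soc. Math. France, 2002.

{\bf [Ka(5)]} M. Kashiwara. {\em Level zero fundamental representations over quantized affine algebras and Demazure modules.} Publ. RIMS 41 (2005).

{\bf [Ki]} Y. Kimura. {\em Quantum unipotent subgroup and dual canonical basis.} Kyoto J. Math. 52 (2012).

{\bf [Kn]} A. Knutson. {\em Schubert patches degenerate to subword complexes.} Transform. Groups 13 (2008).

{\bf [KLS(1)]} A. Knutson, T. Lam and D. Speyer. {\em Projections of Richardson varieties.} J. Reine Angew. Math. 687 (2014).

{\bf [KLS(2)]} A. Knutson, T. Lam and D. Speyer. {\em Positroid varieties: juggling and geometry.} Compos. Math. 149 (2013).

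{\bf [KM]} A. Knutson and E. Miller. {\em Subword complexes in Coxeter groups.} Adv. Math. 184 (2004).

{\bf [LLN]} S. Launois, T.H. Lenagan and B.M. Nolan. {\em Total positivity is a quantum phenomenon: the grassmannian case.} arXiv:1906.06199.

{\bf [LLR]} S. Launois, T.H. Lenagan and L. Rigal. {\em Prime ideals in the quantum grassmannian.} Selecta Math. 13 (2008).

{\bf [LenRi(1)]} T.H. Lenagan and L. Rigal. {\em Quantum graded algebras with a straightening law and the AS-Cohen-Macaulay property for quantum determinantal rings and quantum grassmannians.} J. Algebra 301 (2006).

{\bf [LenRi(2)]} T.H. Lenagan and L. Rigal. {\em Quantum analogues of Schubert varieties in the grassmannian.} arXiv:math/0610794.

{\bf [LenRi(3)]} T.H. Lenagan and L. Rigal. {\em Generalised quantum determinantal rings are maximal orders.} arXiv:2002.10293.

{\bf [Li]} P. Littelmann. {\em Cones, crystals, and patterns.} Transform. Groups 3 (1998).

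{\bf [Lu]} G. Lusztig. Introduction to quantum groups. Birkh\"auser, 1993.

{\bf [MR]} G. Maury and J. Raynaud. Ordres maximaux au sens de K. Asano. Lecture Notes in Mathematics 808, Springer, 1980.

{\bf [MG]} S. Morier-Genoud. {\em Geometric lifting of the canonical basis and semitoric degenerations of Richardson varieties.} Trans. Amer. Math. Soc. 360 (2008).

{\bf [RZ(1)]} L. Rigal and P. Zadunaisky. {\em Quantum analogues of Richardson varieties in the grassmannian and their toric degeneration.} J. Algebra 372 (2012).

{\bf [RZ(2)]} L. Rigal and P. Zadunaisky. {\em Twisted semigroup algebras.} Algebr. Represent. Theory 18 (2015).

{\bf [RZ(3)]} L. Rigal and P. Zadunaisky. {\em Quantum toric degeneration of quantum flag and Schubert varieties.} arXiv:1902.07675.

{\bf [Y]} M. Yakimov. {\em A classification of $H$-primes of quantum partial flag varieties.} Proc. Amer. Math. Soc. 138 (2010).

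\endgroup
\end{document}
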